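\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\law}{\operatorname{Law}}
\newcommand{\Poi}{\mathcal N}
\newcommand{\Refl}{\mathcal R}
\newcommand{\LL}{\mathsf L}
\newcommand{\KK}{\mathsf K}
\newcommand{\dW}{d_{\mathrm W}}

\title{Stationary Limits of Join-the-Shortest-Queue Systems\\ with Heavy-Tailed Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the heavy-traffic steady state of join-the-shortest-queue with $n$ exponential servers and renewal arrivals whose interarrival tail is regularly varying with exponent $\alpha\in(1,2)$.
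The result covers critical staffing and every heavier load, and there are four regimes.
For Pareto-type tails they are separated by spare capacities $n^{1/\alpha}$ and $n^{2-\alpha}$.
At order $n^{1/\alpha}$, the scaled process and its stationary law converge to the stable-driven reflected equation of Pang and You and to its invariant law, which solves the problem they posed.
Under a second-order tail condition we give a Wasserstein error bound that is optimal up to a logarithm for $\alpha\le3/2$.
Between the two orders, the limiting queue law is explicit: its Mellin transform is a fractional power of a gamma function.
At order $n^{2-\alpha}$, the limit is the stationary law of a jump process with an explicit nonlinear jump map, and below that order it is exponential.
All moments of the scaled queue converge in each regime.

\medskip
\noindent\textbf{Keywords:} join-the-shortest-queue, heavy-tailed arrivals, stable L\'evy process, interchange of limits, nondegenerate slowdown, Urbanik semigroup

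\smallskip
\noindent\textbf{MSC classification:} Primary: 60K25, 60F17; secondary: 60G52, 90B22
\end{abstract}

\section{Introduction}\label{sec:intro}

Under join-the-shortest-queue (JSQ) routing, a dispatcher commits each customer on arrival to a least loaded server.
Because the decision is final, one server can run out of work while customers wait at another.
The capacity lost in this way is the cost of keeping separate queues.
For Poisson arrivals and exponential service, its effect on the steady state is now known from the Halfin--Whitt regime to conventional heavy traffic \cite{Braverman2020,ZBM,You,JHM}.

With infinite-variance interarrival times, capacity is lost mainly after rare long arrival gaps.
Pang and You \cite{PangYou} proposed a two-dimensional reflected stochastic differential equation (SDE) with stable noise as a model of this situation, and analyzed its invariant law.
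They left open whether JSQ systems converge to this SDE, whether their stationary laws converge, and with what error.
Even for a central queue, Jin et~al.\ \cite{JPPX} describe steady-state approximation under heavy-tailed renewal arrivals as unstudied and very difficult.

We answer these three questions for JSQ, and then determine the steady state at every heavier load.
At such loads the queue changes slowly compared with the time needed to recover from a gap.
For Poisson arrivals, this separation of time scales turns idleness into a drift.
For heavy-tailed arrivals it produces no drift.
It instead changes the size of each jump, because part of the service offered during and after a long gap goes to empty queues.

\subsection{Main results and approach}

Let $\sigma$ be the queue-length scale of a single fast server at the same load.
Theorem~\ref{thm:main} shows that the stationary number of waiting customers, divided by $\sigma$, has a limit determined by two ratios: spare capacity to $\sigma$, and number of servers to $\sigma$.
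When the first ratio has a positive limit, we obtain the invariant law of \cite{PangYou}.
When it vanishes, we obtain a family of laws $\mu_\nu$, indexed by the limit $\nu\in[0,\infty]$ of the second ratio.

The law $\mu_0$ is exponential, and $\mu_\infty$ is given by
\[
\int x^u\mu_\infty(\dd x)
=(\alpha-1)^u\left[\frac{\Gamma\bigl(\frac{u+\alpha}{\alpha-1}\bigr)}{\Gamma\bigl(\frac{\alpha}{\alpha-1}\bigr)}\right]^{\alpha-1}
\]
(Theorem~\ref{thm:laws}).
For example, when $\alpha=3/2$, the mean delay throughout this regime is asymptotically $\sqrt3$ times that of the single fast server.
The same formula gives the invariant law of the SDE in the limit of small spare capacity (Corollary~\ref{cor:delay}).
Theorems~\ref{thm:process} and~\ref{thm:rate} give process limits and an error bound.

The proof has three parts.
First, we bound an exponential moment of the scaled queue uniformly over all these regimes.
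Our drift inequality requires waiting customers to be spread over sufficiently many servers, so we combine it with a recursion over dyadic values of the longest queue.
Second, a stationary balance shows that short gaps waste negligible capacity while the queue is macroscopic.
Third, we solve the recovery from a long gap exactly, which gives the jump map of the limit process.

\subsection{Related literature}

For Poisson arrivals, Eschenfeldt and Gamarnik \cite{EG} obtain the Halfin--Whitt diffusion limit.
Braverman \cite{Braverman2020,Braverman2023} proves stationary convergence and, for finite buffers, a rate.
Zhao et~al.\ \cite{ZBM} obtain a gamma limit at heavier loads; our formula for $\mu_\infty$ reduces to their law at $\alpha=2$.
Gupta and Walton \cite{GW} derive the diffusion limit in nondegenerate slowdown by averaging idleness.
You \cite{You} proves stationary convergence there and treats a class of policies in all three regimes.
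The exponential limit at still heavier loads appears in \cite{JHM}.
Our four regimes correspond to these four, but the scales, the limit processes, and the averaging mechanism differ.

For heavy-tailed arrivals, the single-server limit is classical \cite{BoxmaCohen}.
For a central queue with many servers, Pang and Whitt \cite{PangWhitt} prove a process limit, Hurvich and Reed \cite{HurvichReed} treat the steady state with deterministic service, and Goldberg and Li \cite{GoldbergLi} prove stationary tightness for general service.
Jin et~al.\ \cite{JPPX} give stationary error bounds for Poisson arrivals of heavy-tailed batches with reneging.
The closest work is \cite{PangYou}, which concerns the SDE alone.
The facts we take from it are listed in Section~\ref{sec:limits}.

Several of our tools have precedents.
The drift arguments follow the approaches of Hajek \cite{Hajek} and Eryilmaz and Srikant \cite{ES}, and our idleness correction is a discrete relative of the one in \cite{PangYou}.
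The comparison in Appendix~\ref{app:pooling} rests on the optimality of JSQ \cite{Winston}, through the coupling by rank used in \cite{MBLW}.
Jumps defined by solving a differential equation occur in Marcus equations \cite{KPP}, and Skorokhod problems with nonexpansive jump rules are studied in \cite{MRST}.
Laws whose moments are powers of gamma functions were introduced by Urbanik \cite{Urbanik}; up to scale, $\mu_\infty$ belongs to Berg's extension of that family \cite{Berg}.

\subsection{Organization and notation}

Section~\ref{sec:model} defines the model and states the results.
Section~\ref{sec:lyapunov} proves the stationary estimates, and Section~\ref{sec:sde} treats critical staffing.
Section~\ref{sec:averaging} derives the jump process, and Section~\ref{sec:laws} identifies its stationary laws.
Section~\ref{sec:conclusion} concludes.
The appendices contain a comparison lemma and the proof of the error bound.

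We write $\Longrightarrow$ for convergence in distribution and $\le_{\mathrm{st}}$ for stochastic order.
The Skorokhod topologies $J_1$ and $M_1$ are as in \cite{Whitt}.
On $\R^2$, $|\cdot|$ is the $\ell^1$ norm and $\dW$ is the associated Wasserstein distance of order one.
The variable $\Poi_\tau$ is Poisson with mean $\tau$.
Constants $c,C$ may change from line to line and may depend on the interarrival law, but not on the number of servers or the arrival rate.

\section{The queueing model and main results}\label{sec:model}

\subsection{Dynamics and scaling}

There are $n$ servers with infinite buffers and independent exponential service times of rate one.
Each arrival joins a shortest queue, with ties broken by index.
Interarrival times are $\xi_j/\lambda$, where $\lambda<n$ and the $\xi_j$ are independent copies of a fixed positive random variable $\xi$ with mean one.
Throughout, $\Pp(\xi>x)$ is regularly varying with index $-\alpha$, where $1<\alpha<2$.

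For queue lengths $\ell_1,\dots,\ell_n$, including customers in service, set
\[
x_k=\#\{i:\ell_i\ge k\},\qquad I=n-x_1,\qquad W=\sum_{k\ge2}x_k,\qquad M=\max_i\ell_i,\qquad X=W-I.
\]
Thus $I$ counts idle servers, $W$ counts waiting customers, and $X+n$ is the total population.

Put $\eps=(n-\lambda)/\lambda$.
Fix a function $\sigma=\sigma(\eps)$ that tends to infinity as $\eps\downarrow0$ and satisfies
\begin{equation}\label{eq:sigma}
|\Gamma(1-\alpha)|\,\sigma\,\Pp(\xi>\sigma)\sim\eps,
\qquad\text{and put}\qquad m=\sigma/\eps.
\end{equation}
A \emph{heavy-traffic sequence} is a sequence of systems along which
\begin{equation}\label{eq:regime}
\eps\to0,\qquad \frac{n-\lambda}{\sigma}\to\beta\in[0,\infty),\qquad \frac n\sigma\to\nu\in[0,\infty].
\end{equation}
The number of servers need not grow.
Every sequence with $\eps\to0$ and $n-\lambda=O(\sigma)$ has such a subsequence.
Note that $n/m\to\beta$, and that $\beta>0$ forces $\nu=\infty$.

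Give each server a rate-one Poisson clock.
We call a ring an \emph{attempt}; it removes a customer if one is present and is \emph{wasted} otherwise.
Let $0=T_0<T_1<\cdots$ be the arrival epochs.
\emph{Step} $j$ consists of the $G_j$ attempts in $(T_{j-1},T_j)$ followed by the arrival at $T_j$.
The $G_j$ are independent copies of a variable $G$ that is Poisson with mean $(1+\eps)\xi$ given $\xi$.
Each attempt selects a server uniformly.

The unordered queue lengths after successive steps form a Markov chain.
We write $I_j,W_j,X_j,M_j,x_{k,j}$ for its coordinates and $I(t),W(t),\dots$ for values in real time.
If $L_j$ is the number of wasted attempts in the first $j$ steps, then
\begin{equation}\label{eq:population}
X_j=X_0+\sum_{i\le j}(1-G_i)+L_j.
\end{equation}

By Proposition~\ref{prop:moments} below, the chain has a unique invariant law for all sufficiently late terms of a heavy-traffic sequence.
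We write $I_*,W_*,x_{k,*}$ for the time-stationary state.
By the semi-regenerative formula (\cite{Asmussen}, Section~VII.5), it is obtained by applying an independent number $G^{\mathrm e}$ of attempts to the stationary chain.
Here $G^{\mathrm e}$ is conditionally Poisson with mean $(1+\eps)\xi^{\mathrm e}$, and $\xi^{\mathrm e}$ has density $x\mapsto\Pp(\xi>x)$.
Flow balance gives $\E I_*=n-\lambda$.

\subsection{The limit equations}\label{sec:limits}

Let $S$ be the spectrally positive stable process with $\E\e^{-\theta S(t)}=\e^{t\theta^\alpha}$ for $\theta\ge0$.
Its L\'evy measure is $\Pi(\dd z)=z^{-1-\alpha}\dd z/\Gamma(-\alpha)$ on $(0,\infty)$.
Put $w(t)=-S(t)-t$.

For $\beta>0$, consider the SDE for $Y=(Y^I,Y^Q)\in\R_+^2$,
\begin{equation}\label{eq:sde}
\begin{split}
Y^I_t&=Y^I_0+S(\beta t)+\int_0^t(\beta-Y^I_s-Y^Q_s)\dd s+U_t,\\
Y^Q_t&=Y^Q_0-\int_0^tY^Q_s\dd s+U_t,
\end{split}
\end{equation}
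where $U$ starts at zero, is nondecreasing, and increases only when $Y^I=0$.
This is the equation of \cite{PangYou}, with space rescaled so that the constant $\theta_c$ there equals one.
We use the following results (\cite{PangYou}, Propositions~1--3 and~7, Theorems~1 and~3).
\begin{itemize}
\item[(P1)] There is a unique strong solution, and $Y^Q$ is continuous. Solutions with the same input satisfy $|Y_t-Y'_t|\le|Y_0-Y'_0|$.
\item[(P2)] There is a unique invariant law $\pi_\beta$. Its first coordinate has mean $\beta$ and a tail asymptotic to a positive multiple of $x^{-\alpha}$.
\item[(P3)] With $V(i,q)=(1+i)\e^{q/2}$, the semigroup satisfies $|P_tf(y)-\pi_\beta(f)|\le CV(y)\e^{-ct}$ whenever $|f|\le V$, with constants depending on $\beta$.
\end{itemize}

For $\beta=0$, the limit is described by a \emph{jump map} $\psi_\nu(x,z)$.
It is the queue left after a gap of size $z$ hits a queue of size $x$ and the resulting idleness has cleared.
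Define
\[
\Psi(x,\tau)=\E(x-\Poi_\tau)^+,\qquad
\chi(x,\tau)=\Psi(x,\tau)-\Psi(x-1,\tau)=\E\min\{1,(x-\Poi_\tau)^+\}.
\]
Differentiation gives
\begin{equation}\label{eq:poisson}
\partial_\tau\Psi(x,\tau)=-\chi(x,\tau),\qquad
\partial_\tau\{\e^\tau\chi(x+1,\tau)\}=\e^\tau\chi(x,\tau).
\end{equation}
For $x>0$, the last expression is at least $\min\{1,x\}$ and $\chi(x+1,0)=1$.
Hence, for $z\ge0$, there is a unique $\tau=\tau(x,z)\ge0$ with
\begin{equation}\label{eq:tau}
\e^\tau\chi(x+1,\tau)=\e^z.
\end{equation}
For $x>0$ and $0<\nu<\infty$, set
\begin{equation}\label{eq:psi}
\psi_0(x,z)=(x-z)^+,\qquad
\psi_\nu(x,z)=\nu\Psi\bigl(x/\nu,\tau(x/\nu,z/\nu)\bigr),\qquad
\psi_\infty(x,z)=x\e^{-z/x}.
\end{equation}
All three maps are zero at $x=0$.

The \emph{jump reflection problem} with parameter $\nu$ asks for a c\`adl\`ag path $Q\ge0$ such that
\begin{equation}\label{eq:jrp}
\begin{gathered}
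Q(t)=Q(0)+w(t)+\LL(t),\qquad \int_0^\infty\1_{\{Q(t)>0\}}\dd\LL^{\mathrm c}(t)=0,\\
Q(t)=\psi_\nu(Q(t-),\Delta S(t))\quad\text{for every }t>0,
\end{gathered}
\end{equation}
where $\LL$ is nondecreasing, $\LL(0)=0$, and $\LL^{\mathrm c}$ is its continuous part.
A \emph{stationary solution} is a stationary process $Q$ satisfying \eqref{eq:jrp} such that the increments of $S$ after any time are independent of $(Q,S)$ up to that time.

\begin{proposition}[Stationary jump process]\label{prop:wellposed}
For every $\nu\in[0,\infty]$, the problem \eqref{eq:jrp} has a stationary solution, unique in law.
\end{proposition}

We write $\mu_\nu$ for its one-dimensional marginal.

\subsection{Classification of stationary limits}

The main result covers every heavy-traffic sequence.

\begin{theorem}[Stationary heavy-traffic limits]\label{thm:main}
Assume \eqref{eq:regime}.
\begin{enumerate}
\item[\textup{(a)}] If $\beta>0$, then the law of $(I_*,W_*)/\sigma$ converges to $\pi_\beta$ in $\dW$.
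\item[\textup{(b)}] If $\beta=0$, then $\E I_*/\sigma\to0$ and $W_*/\sigma\Longrightarrow\mu_\nu$. If also $\nu>0$, then
\[
\frac1\sigma\sum_{k\ge2}\bigl|x_{k,*}-\min\{n,(W_*-(k-2)n)^+\}\bigr|\to0\quad\text{in probability}.
\]
\end{enumerate}
In both cases, $\limsup\E\e^{cW_*/\sigma}<\infty$ for some $c>0$, so all positive moments of $W_*/\sigma$ converge.
\end{theorem}

The two ends of the family $\mu_\nu$ can be computed.

\begin{theorem}[Limiting queue laws]\label{thm:laws}
The law $\mu_0$ is exponential with mean one. With $a=\alpha-1$,
\begin{equation}\label{eq:mellin}
\int x^u\mu_\infty(\dd x)=a^u\left[\frac{\Gamma((u+\alpha)/a)}{\Gamma(\alpha/a)}\right]^a,\qquad u>0.
\end{equation}
For $0<\nu<\infty$, we have $\mu_0\le_{\mathrm{st}}\mu_\nu\le_{\mathrm{st}}\mu_\infty$, and these three laws are distinct.
\end{theorem}

If $\Pp(\xi>x)\sim(c_{\mathrm A}/\alpha)x^{-\alpha}$, we may take $\sigma=(c_{\mathrm A}\Gamma(-\alpha)/\eps)^{1/(\alpha-1)}$.
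The regimes are then as follows.
\begin{center}
\begin{tabular}{lll}
\hline
Spare capacity & Parameters & Limit of $W_*/\sigma$\\
\hline
$n-\lambda$ of order $n^{1/\alpha}$ & $\beta>0$, $\nu=\infty$ & second marginal of $\pi_\beta$\\
$n^{2-\alpha}\ll n-\lambda\ll n^{1/\alpha}$ & $\beta=0$, $\nu=\infty$ & the law \eqref{eq:mellin}\\
$n-\lambda$ of order $n^{2-\alpha}$ & $\beta=0$, $0<\nu<\infty$ & $\mu_\nu$\\
$n-\lambda\ll n^{2-\alpha}$ & $\beta=0$, $\nu=0$ & exponential\\
\hline
\end{tabular}
\end{center}
In the first row, if $n-\lambda\sim\beta'n^{1/\alpha}$, then $(I_*,W_*)/n^{1/\alpha}$ converges to the invariant law of \cite{PangYou} with parameters $\beta'$ and $c_{\mathrm A}$.

\begin{corollary}[Cost of separate queues and small spare capacity]\label{cor:delay}
If $\beta=0$, the ratio of the mean waiting time under JSQ to that at one exponential server of rate $n$ with the same arrivals converges to the mean of $\mu_\nu$.
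For $\nu=\infty$, this limit is
\[
(\alpha-1)\left[\frac{\Gamma\bigl(1+\frac2{\alpha-1}\bigr)}{\Gamma\bigl(1+\frac1{\alpha-1}\bigr)}\right]^{\alpha-1}.
\]
Moreover, as $\beta\downarrow0$, the second marginal of $\pi_\beta$ converges to $\mu_\infty$, and its mean converges to the displayed constant.
\end{corollary}

The constant tends to $4/\e$ as $\alpha\downarrow1$ and to $2$ as $\alpha\uparrow2$.
Since $\mu_\nu\ne\mu_\infty$ for finite $\nu$, the SDE predicts the correct limiting queue law along a heavy-traffic sequence exactly when $n/\sigma\to\infty$.

\subsection{Process limits and an error bound}

The limit equations also describe the dynamics.

\begin{theorem}[Process limits]\label{thm:process}
Assume \eqref{eq:regime}.
\begin{enumerate}
\item[\textup{(a)}] Let $\beta>0$. Suppose that the initial state is independent of later arrivals and attempts, that $\Pp(M(0)\le2)\to1$, and that $(I(0),W(0))/\sigma\Longrightarrow Y_0$. Then $(I(\cdot),W(\cdot))/\sigma$ converges in distribution in the $M_1$ topology to the solution of \eqref{eq:sde}.
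\item[\textup{(b)}] Let $\beta=0$ and $\nu>0$. For the stationary chain, the finite-dimensional distributions of $(W_{\lfloor mt\rfloor}/\sigma)_{t\ge0}$ converge to those of the stationary solution of \eqref{eq:jrp}.
\end{enumerate}
\end{theorem}

A second-order tail condition makes Theorem~\ref{thm:main}(a) quantitative.

\begin{theorem}[Stationary error bound]\label{thm:rate}
Suppose that $\Pp(\xi>x)=c_0x^{-\alpha}(1+O(x^{-1/2}))$, and take $\sigma=(c_0|\Gamma(1-\alpha)|/\eps)^{1/(\alpha-1)}$.
Fix $\beta>0$ and let $n-\lambda=\beta\sigma$.
There are $c,C>0$ such that, for all large $n$,
\[
c\,n^{2-\alpha-1/\alpha}\le\dW\bigl(\law((I_*,W_*)/\sigma),\pi_\beta\bigr)\le C\,(n^{1/2}+n^{2-\alpha})\,n^{-1/\alpha}\log n.
\]
\end{theorem}

For $\alpha\le3/2$, the error is therefore $n^{-(\alpha-1)^2/\alpha}$ up to a logarithmic factor.

\section{Lyapunov drift estimates}\label{sec:lyapunov}

We first compute one-step drifts, and then derive a uniform moment bound and two estimates on stationary idleness.

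\subsection{The input and the one-step drift}

Since $\sigma^2\Pp(\xi>\sigma)\to\infty$, \eqref{eq:sigma} gives $m=o(\sigma^2)$.
The variables $G_j-(1+\eps)\xi_j$ are centered with bounded variance, and $m\Pp(\xi>\sigma z)\to\Pi((z,\infty))$.
The stable functional limit theorem (\cite{Whitt}, Section~4.5) therefore gives
\begin{equation}\label{eq:fclt}
w^\eps(t):=\frac1\sigma\sum_{j\le mt}(1-G_j)\Longrightarrow w(t)\quad\text{in }J_1.
\end{equation}
Let $\mathcal M_0(t)$ be the number of attempts by time $t$ minus $nt$.
For $k\ge1$, let $\mathcal M_k(t)$ be the number of attempts at queues of length exactly $k$ minus $\int_0^t(x_k-x_{k+1})\dd s$.
Given the arrival epochs, these are martingales with variance at most $nt$.
By Doob's inequality, for fixed $k$ and $H$,
\begin{equation}\label{eq:martingales}
\sigma^{-1}\sup\{|\mathcal M_k(t)|:t\le T_{\lfloor Hm\rfloor}\}\to0\quad\text{in probability}.
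\end{equation}

For $q\ge2$ and integers $i\ge0$, put
\[
p(i)=\min\{i/q,1\},\qquad \phi(i)=\sum_{0\le l<i}p(l),\qquad h(q)=3\E\min\{G^2/q,G\}+1/q.
\]
For $\eps\le1$, conditioning on $\xi$ gives $\E\min\{G^2/q,G\}\le4\E\min\{\xi^2/q,\xi\}+2/q$.
By Karamata's theorem, $h(q)\le Cq\Pp(\xi>q)$.
Hence
\begin{equation}\label{eq:h}
\limsup_{\eps\downarrow0}h(b\sigma)/\eps\le Cb^{1-\alpha},\qquad b>0,
\end{equation}
with $C$ independent of $b$.
Let $J_k=\sum_i(k-\ell_i)^+$ be the number of vacant positions up to level $k$, so that $J_1=I$.

\begin{lemma}[One-step drift]\label{lem:drift}
Let $2\le q\le n$ and $k\ge1$. From any state, the increments over one step satisfy
\begin{align}
\E\Delta\phi(J_k)&\le p(J_k)\Bigl\{\eps-(1+\eps)\frac{I+x_{k+1}}n\Bigr\}+h(q),\label{eq:driftJ}\\
\E\Delta\{X+\phi(I)\}&\le-\eps(1-p(I))+(1+\eps)\frac{(1-p(I))I-p(I)x_2}n+h(q).\label{eq:driftZ}
\end{align}
\end{lemma}
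\begin{proof}
Write $h_0=\E\min\{G^2/q,G\}$.
An attempt raises $J_k$ by one if it selects a queue with length in $[1,k]$, and leaves $J_k$ unchanged otherwise.
Its mean effect on $\phi(J_k)$ is thus $r=p(J_k)\{1-(I+x_{k+1})/n\}$.
The quantity $r$ lies in $[0,1]$ and changes by at most $2/q$ per attempt.
The attempts of one step therefore contribute at most $(1+\eps)r+2h_0$, with $r$ evaluated at the initial state.
The arrival lowers $J_k$ by one if $J_k$ is positive.
Since attempts do not decrease $J_k$, the arrival contributes at most $-p(J_k)+1/q$, again at the initial state.
This gives \eqref{eq:driftJ} with error $2h_0+1/q$.

An attempt is wasted with probability $I/n$ at the current state.
Within the step, this exceeds its initial value by at most $\min\{G/q,1\}$.
By \eqref{eq:population}, $\E\Delta X\le-\eps+(1+\eps)I/n+h_0$.
Adding the bound for $k=1$ proves \eqref{eq:driftZ}.
\end{proof}

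\subsection{A uniform exponential moment}

The drift argument needs $n$ to be a large multiple of $\sigma$.
The next comparison, proved in Appendix~\ref{app:pooling}, removes this restriction.

\begin{lemma}[Splitting servers]\label{lem:pooling}
Let $\kappa\ge1$ be an integer. The chains with $n$ and $n'=\kappa n$ servers and the same $\eps$, both started with one customer, can be coupled so that
$X_j+n\le X'_j+n'$ and $M_j\le\kappa M'_j$ for all $j$.
\end{lemma}

\begin{proposition}[Uniform stationary bounds]\label{prop:moments}
Fix $\bar\beta\ge1$. There are $c,C,K,\eps_0>0$ such that, if $\eps\le\eps_0$ and $n\eps\le\bar\beta\sigma$, the chain has a unique invariant law, and under it $\E\e^{cW_0/\sigma}\le C$.
If also $n\ge K\sigma$, then
\begin{equation}\label{eq:max}
\Pp\Bigl(\max_{0\le j\le kn/\eps}M_j>k\Bigr)\le C\e^{-ckn/\sigma},\qquad k=2,4,8,\dots.
\end{equation}
Along a heavy-traffic sequence and for fixed $H$, $\max_{j\le Hm}M_j$ is tight if $\nu>0$, and is at most two with probability tending to one if $\nu=\infty$.
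\end{proposition}
\begin{proof}
By \eqref{eq:h}, choose $b\ge\bar\beta$ such that $q=b\sigma$ satisfies $h(q)\le\eps/12$ for small $\eps$.
Put $K=8b$, and assume first that $n\ge8q$.

\textit{Drift below a ceiling.}
Let $Z=X+\phi(I)$.
Then $W-q\le Z\le W$, with $Z=W$ when $I=0$, and $-G\le\Delta Z\le1$.
Write $p=p(I)$.
If $x_2\ge q$, then $(1-p)I-px_2\le-p^2q$.
Since $q\ge n\eps$, \eqref{eq:driftZ} then gives
\[
\E\Delta Z\le-\eps(1-p+p^2)+\eps/12\le-\eps/2.
\]
Fix $k\in\{2,4,8,\dots\}$, and define $f(z)=\e^y-1-y$, where $y=(z-2kq)^+/q$.
Then $f'(z)=(\e^y-1)/q$, and for $d\le1$,
\[
f(z+d)-f(z)-f'(z)d\le3\e^y\min\{d^2/q^2,|d|/q\}.
\]
With $d=\Delta Z$, the right side has mean at most $3\e^yh(q)/q$.
If $M\le2k$ and $f'(Z)>0$, then $x_2\ge W/M\ge q$.
With $\gamma=\eps/(4q)$, we conclude that
\begin{equation}\label{eq:lyapunov}
\E\Delta f(Z)\le-2\gamma(\e^y-1)+\gamma\e^y\le2\gamma-\gamma f(Z)\qquad\text{when }M\le2k.
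\end{equation}

\textit{Halving the ceiling.}
Start the chain with one customer and fix $j$.
Put $s_k=k\lceil8n/\eps\rceil$, so that $2kn/q\le\gamma s_k\le3kn/q$, and let
\[
E_k=\{M_i>k\text{ for some }(j-2s_k)^+\le i\le j\}.
\]
We claim that, uniformly in $j$,
\begin{equation}\label{eq:halving}
\Pp(E_k\setminus E_{2k})\le C\e^{-kn/(5q)}.
\end{equation}
Set $j_0=(j-4s_k)^+$ and $F_i=f(Z_i)\1\{M_l\le2k\text{ for }j_0\le l\le i\}$.
Outside $E_{2k}$, the indicator equals one for all $j_0\le i\le j$.
Put $j_1=j-3s_k$ if $j_0>0$, and $j_1=0$ otherwise.
In the first case $F_{j_0}\le\e^{2kn/q}$, and in the second $F_{j_0}=0$.
In both cases, iterating \eqref{eq:lyapunov} gives
\begin{equation}\label{eq:killed}
\E F_i\le3,\qquad j_1\le i\le j.
\end{equation}
Also, $F_i+2\gamma(j-i)$ is a nonnegative supermartingale on $[j_1,j]$.

If arrival $i$ joins a queue of length at least $k$, then all queues have length at least $k$.
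Hence $Z_i\ge kn/2$ and $f(Z_i)\ge\frac12\e^{kn/(4q)}$.
By the maximal inequality, the probability that $E_{2k}$ fails and such an arrival occurs in $(j_1,j]$ is at most
\begin{equation}\label{eq:high}
2(3+8\gamma s_k)\e^{-kn/(4q)}.
\end{equation}

Suppose that $E_{2k}$ fails and no such arrival occurs.
If $j_1=0$, then $E_k$ fails.
Otherwise, every server that receives $k$ attempts in the $s_k$ steps following $j_1$ has length at most $k$ on $[j-2s_k,j]$.
Since $\E\e^{-u\xi}=1-u+o(u)$ as $u\downarrow0$, Chernoff's bound shows that the probability that some server receives fewer attempts is at most
\[
n\e^k\bigl(\E\e^{-(1-1/\e)\xi/n}\bigr)^{s_k}\le n\e^{k-s_k/(2n)}\le n\e^{k-4k/\eps}\le\e^{-kn/q}
\]
for small $\eps$.
The last step uses $n/q\le1/\eps$, which also gives $\log n=O(\log(1/\eps))$.
Together with \eqref{eq:high}, this proves \eqref{eq:halving}.

\textit{Summation over scales.}
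The event $E_k$ is empty for $k>j+1$.
Summing \eqref{eq:halving} over dyadic values therefore gives $\Pp(E_k)\le C\e^{-kn/(5q)}$.
By \eqref{eq:killed} with $k=2$, $\E[\e^{W_j/q};E_4^{\mathrm c}]\le C$.
Since $W_j\le2kn$ outside $E_{2k}$,
\[
\E\e^{W_j/(20q)}\le C+\sum_{k=4,8,\dots}\e^{kn/(10q)}\Pp(E_k\setminus E_{2k})\le C.
\]
If $n<8q$, apply these bounds to $n'=\kappa n$ servers, where $\kappa=\lceil8q/n\rceil$.
This is allowed because $8q\le n'\le16q$, so $n'\eps\le\bar\beta\sigma$ for small $\eps$.
Lemma~\ref{lem:pooling} gives $W_j\le W'_j+16q$, so the moment bound persists.

The laws of the chain are thus tight on its countable state space.
The state with one customer can be reached in one step from every state.
It follows that this state is positive recurrent and aperiodic, that the invariant law is unique, and that the chain started there converges to it in total variation.
Letting $j\to\infty$ proves the moment bound and \eqref{eq:max}.
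The last assertion follows from \eqref{eq:max}, from $kn/\eps=km\,n/\sigma$, and from $M_j\le\kappa M'_j$, since $\kappa$ stays bounded when $\nu>0$.
\end{proof}

\subsection{Stationary balance and short gaps}

From now on the chain is stationary unless stated otherwise.
Taking expectations in \eqref{eq:population} gives
\begin{equation}\label{eq:balance}
\E L_j=\eps j,\qquad \E I_0\le Cn\eps.
\end{equation}
The second bound holds because $\E L_1\ge\Pp(G\ge1)\E I_0/n$.

Measure the distance from a balanced configuration by
\[
B=I+\sum_{k\ge2}\bigl|x_k-\min\{n,(X-(k-2)n)^+\}\bigr|.
\]
For $\delta,\rho,H>0$, define the scaled waste in steps with a short gap, little idleness, and many servers with waiting customers:
\[
\Lambda^\eps_H(\delta,\rho)=\frac1\sigma\sum_{j\le Hm}(L_j-L_{j-1})\1\{G_j\le\delta\sigma,\ I_{j-1}\le\delta\sigma,\ x_{2,j-1}\ge\rho\sigma\}.
\]

\begin{lemma}[Balanced states and waste from short gaps]\label{lem:small}
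Let $\beta=0$ and $\nu>0$. Then $B_0/\sigma\to0$ in probability, and for $0<\delta<\min\{1,\nu\}$,
\[
\limsup\E\Lambda^\eps_H(\delta,\rho)\le CH(\rho^{-1}+\nu^{-1})\delta^{2-\alpha}.
\]
\end{lemma}
\begin{proof}
Take $q=\delta\sigma$.
The left side of \eqref{eq:driftJ} has stationary mean zero.
By \eqref{eq:h}, for all sufficiently late terms,
\begin{equation}\label{eq:complementarity}
\E[p(J_k)x_{k+1}]\le n\{\eps+h(q)\}\le C\delta^{1-\alpha}n\eps.
\end{equation}
Since $n\eps=o(\sigma)$, it follows that $\min\{J_k,x_{k+1}\}/\sigma\to0$ in probability.
The sum $\Sigma_k=\sum_{l>k}x_l$ equals $X-(k-1)n+J_k$ and is at most $Mx_{k+1}$.
Because $M$ is tight,
\[
\sigma^{-1}\{\Sigma_k-(X-(k-1)n)^+\}=\sigma^{-1}\min\{J_k,\Sigma_k\}\to0
\]
in probability for each $k\ge1$.
Differences in $k$ give the summands of $B$, and those with $k>M$ vanish.
Together with \eqref{eq:balance}, this proves the first assertion.

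Given the state and $G$, the mean waste in a step is at most $G(I+G)/n$.
Each summand defining $\Lambda^\eps_H$ therefore has mean at most
\[
\frac{1+\eps}n\E[I;\,I\le q,\ x_2\ge\rho\sigma]+\frac{\E[G^2;\,G\le q]}n
\le\frac{2\delta}{\rho n}\E[p(I)x_2]+\frac{qh(q)}n.
\]
Apply \eqref{eq:complementarity} and \eqref{eq:h}, and multiply by $Hm/\sigma=H/\eps$.
\end{proof}

\section{Convergence to the reflected SDE}\label{sec:sde}

In this section $\beta>0$.
Let $\KK(i,q)=(i+q,q)$.
For a c\`adl\`ag path $u=(u_1,u_2)$ with $u_1(0)\ge0$, put
\[
\Refl(u)(t)=u(t)+(1,1)\sup_{s\le t}(-u_1(s))^+.
\]
This map is Lipschitz in the uniform norm.
By Picard iteration and Gronwall's inequality, the equation $y=\Refl(u-\int_0^\cdot\KK y\dd s)$ has a unique solution $\Phi(u)$, and $\Phi$ is Lipschitz in the uniform norm on bounded intervals.
The map $\Phi$ is also $J_1$-continuous, by the argument of \cite{PTW}, Theorem~4.1.
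Indeed, $\Refl$ commutes with time changes, which can be chosen with derivatives tending uniformly to one.

\begin{proof}[Proof of Theorem~\ref{thm:process}\textup{(a)}]
Fix a horizon $H$.
Let $A(t)$ count arrivals in $(0,t]$, and let $R(t)$ count those that find no idle server.
Then $R$ increases only at times when $I(t)=0$, and
\begin{equation}\label{eq:prelimit}
\begin{split}
I(t)&=I(0)+nt-A(t)-\int_0^t(I+x_2)\dd s+\mathcal M_1(t)+R(t),\\
W(t)&=W(0)-\int_0^tx_2\dd s-\sum_{k\ge2}\mathcal M_k(t)+R(t).
\end{split}
\end{equation}
Write $t^\circ=T_{A(t)}$ for the last arrival epoch.
The law of large numbers gives $A(t)/m\to\beta t$ uniformly on $[0,H]$ in probability, and the longest gap meeting $[0,H]$ tends to zero.
By \eqref{eq:fclt} and \eqref{eq:martingales},
\begin{equation}\label{eq:input}
\sigma^{-1}\{nt^\circ-A(t)\}\Longrightarrow S(\beta t)+\beta t\quad\text{in }J_1.
\end{equation}
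Moreover, $\sigma^{-1}\sup_{t\le H}|nt-A(t)|$ is tight.

Put $y=(I,W)/\sigma$.
Before $M$ first exceeds two, we have $x_2=W$.
Up to and including that time, \eqref{eq:prelimit} therefore says that $y=\Phi(u)$, where
\[
u(t)=y(0)+\sigma^{-1}\bigl(nt-A(t)+\mathcal M_1(t),\,-\mathcal M_2(t)\bigr).
\]
At that time $W>n$.
Since $\sup_{t\le H}|\Phi(u)(t)|$ is tight and $n/\sigma\to\infty$, that time exceeds $H$ with probability tending to one.

On this event, the path $t\mapsto y(t^\circ)$ is the image under $\Phi$ of
\[
u(t^\circ)+\int_0^t\KK y(s^\circ)\dd s-\int_0^{t^\circ}\KK y(s)\dd s,
\]
because $R$ increases only at arrival epochs.
The difference of the integrals tends to zero uniformly in probability.
Indeed, $|y(s)-y(s^\circ)|\le\delta$ in gaps with $G_j\le\delta\sigma$, while the number of other gaps is tight and their lengths vanish.
By \eqref{eq:martingales}, \eqref{eq:input}, and continuity of $\Phi$, the path $y(t^\circ)$ converges in $J_1$ to the solution $Y$ of \eqref{eq:sde}.

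Within a gap, $I$ is nondecreasing and $W$ is nonincreasing, and an arrival changes each by at most one.
Gap lengths vanish and $Y^Q$ is continuous.
Hence replacing $t^\circ$ by $t$ preserves $M_1$ convergence of the first coordinate and uniform convergence of the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
By Proposition~\ref{prop:moments} and \eqref{eq:balance}, the stationary vectors $(I_0,W_0)/\sigma$ are tight, and $\Pp(M_0\le2)\to1$.
Let $\mu$ be a subsequential limit and fix $t>0$.
The state at $T_{\lfloor\lambda t\rfloor}$ has the same law as the initial state.
This time tends to $t$, where $Y$ is almost surely continuous.
Theorem~\ref{thm:process}(a) gives $\mu P_t=\mu$, so $\mu=\pi_\beta$ by (P2).

Since $G^{\mathrm e}$ is tight, $(I_*,W_*)/\sigma$ has the same limit.
Attempts cannot increase $W$, so Proposition~\ref{prop:moments} bounds $\E\e^{cW_*/\sigma}$; this also holds when $\beta=0$.
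Finally, $\E I_*/\sigma\to\beta$, which is the mean in (P2).
Both coordinates are nonnegative and their means converge, so the convergence holds in $\dW$.
\end{proof}

\section{Averaging of idleness at heavier loads}\label{sec:averaging}

We show that \eqref{eq:jrp} has at most one stationary solution.
We then prove that every subsequential limit of the queue solves it when $\beta=0$ and $\nu>0$.

\subsection{The jump map and uniqueness}

\begin{lemma}[Properties of the jump map]\label{lem:psi}
For $\nu\in[0,\infty]$, the map $\psi_\nu(\cdot,z)$ is nondecreasing and one-Lipschitz.
For $0<\nu<\infty$ and $x,z>0$,
\begin{gather}
\psi_0(x,z)<\psi_\nu(x,z)<\psi_\infty(x,z),\label{eq:order}\\
\psi_\nu(x,z)-(x-z)\le z\min\Bigl\{\frac zx,\ \frac{4\nu x}{\psi_\nu(x,z)^2}\Bigr\}.\label{eq:waste}
\end{gather}
\end{lemma}
\begin{proof}
The first assertion is immediate for $\nu=0$ and $\nu=\infty$.
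By scaling, it remains to consider $\nu=1$.
Write $\psi=\psi_1(x,z)$ and $\tau=\tau(x,z)$.
Implicit differentiation of \eqref{eq:tau}, using \eqref{eq:poisson}, gives
\[
\partial_z\psi=-\chi(x+1,\tau),\qquad
\partial_x\psi=\Pp(\Poi_\tau<x)+\Pp(\Poi_\tau=\lceil x\rceil)\quad(x\notin\mathbb Z).
\]
The second formula and continuity in $x$ prove the first assertion.
For $\tau>0$, we have $0<\psi/x<\chi(x+1,\tau)<1$.
Integrating the first formula proves \eqref{eq:order}.

Since $1-\chi(x+1,\tau)\le\Pp(\Poi_\tau>x)$ and $\tau$ increases with $z$, we also have $\psi-(x-z)\le z\Pp(\Poi_\tau>x)$.
Now
\[
x\Pp(\Poi_\tau>x)\le\E\min\{\Poi_\tau,x\}=x-\psi\le z.
\]
Moreover, $\psi\le(x-\tau)^++\sqrt x$.
If $\psi\ge2\sqrt x$, then $x-\tau\ge\psi/2$, and Chebyshev's inequality gives $\Pp(\Poi_\tau>x)\le4x/\psi^2$.
Otherwise this bound is trivial.
This proves \eqref{eq:waste}.
\end{proof}

\begin{lemma}[Comparison and uniqueness]\label{lem:unique}
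Let $Q,Q'$ solve \eqref{eq:jrp} with the same input and with maps $\psi_\nu\le\psi_{\nu'}$.
Then $(Q-Q')^+$ is nonincreasing.
If both are stationary solutions, then $Q(0)\le_{\mathrm{st}}Q'(0)$.
For each $\nu$, there is at most one stationary solution in law.
\end{lemma}
\begin{proof}
The difference $Q-Q'$ has locally finite variation.
On $\{Q>Q'\}$ we have $Q>0$, so the continuous part of $\dd(Q-Q')$ is nonpositive there.
By Lemma~\ref{lem:psi}, jumps do not increase $(Q-Q')^+$.
The chain rule proves the first assertion.

If $Q$ is stationary, the ergodic theorem shows that almost surely $\int_0^\infty\1_{\{Q(t)\le K\}}\dd t=\infty$ for some integer $K$.
For integers $K,z\ge1$, the number of times $s\le t$ with $Q(s-)\le K$ and $\Delta S(s)>z$ has compensator $\Pi((z,\infty))\int_0^t\1_{\{Q(s)\le K\}}\dd s$.
Such a time almost surely exists on the event that the compensator diverges, and at that time $Q\le K\e^{-z/K}$.
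Thus $\inf_tQ(t)=0$, and $(Q-Q')^+\to0$ almost surely.
Stationarity gives the stochastic order.

Any two stationary solutions can be realized with the same $S$, by taking them conditionally independent given $S$.
For $\nu=\nu'$, their marginals therefore agree.
They can then be realized with the same pair $(Q(0),S)$, and the first assertion makes them equal.
\end{proof}

For $\nu=0$, the problem \eqref{eq:jrp} is the ordinary Skorokhod problem for $w$.
The process $w$ is spectrally negative, with $\E\e^{\theta w(t)}=\e^{t(\theta^\alpha-\theta)}$.
Consequently (\cite{Bertoin}, Chapter~VII),
\begin{equation}\label{eq:reflected}
\underline Q(t):=w(t)-\inf_{s\le t}w(s)\overset d=\sup_{s\le t}w(s)
\end{equation}
is almost surely positive for each $t>0$, and converges in law to the exponential distribution with mean one.
This distribution is stationary for the reflected process.
This proves Proposition~\ref{prop:wellposed} for $\nu=0$ and identifies $\mu_0$.

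\subsection{Subsequential limits and quiet blocks}

For the rest of this section, $\beta=0$ and $\nu>0$.
Put $L^\eps(t)=L_{\lfloor mt\rfloor}/\sigma$.
Consider the following countable family, with rational $r,\delta,\rho$ and integer $H$, where $\delta<\min\{1,\nu\}$:
\begin{gather}
X_0/\sigma,\qquad w^\eps,\qquad L^\eps(r),\qquad \max_{j\le Hm}M_j,\qquad \Lambda^\eps_H(\delta,\rho),\label{eq:family1}\\
B_{\lfloor mr\rfloor}/\sigma,\qquad \max\{B_{j-1}/\sigma:j\le Hm,\ G_j>\delta\sigma\},\label{eq:family2}
\end{gather}
together with the suprema in \eqref{eq:martingales}.
The variables in \eqref{eq:family1} are tight by Section~\ref{sec:lyapunov}.
Those in \eqref{eq:family2} tend to zero in probability by Lemma~\ref{lem:small}.
For the maximum, this follows from a union bound: $G_j$ is independent of $B_{j-1}$, and $m\Pp(G>\delta\sigma)$ is bounded.

Pass to a subsequence along which the family converges jointly.
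By Skorokhod's representation theorem, assume that it converges almost surely.
We realize each system on the same space by sampling it conditionally on its family.

Define
\[
\LL(t)=\inf_{r>t,\ r\in\mathbb Q}\ \lim L^\eps(r),\qquad Q(t)=\lim X_0/\sigma+w(t)+\LL(t).
\]
By Fatou's lemma and \eqref{eq:balance}, $\E[\lim L^\eps(r')-\lim L^\eps(r)]\le r'-r$.
Hence $\LL(0)=0$, and for each fixed $t$,
\begin{equation}\label{eq:fixed}
X_{\lfloor mt\rfloor}/\sigma\to Q(t)\quad\text{almost surely}.
\end{equation}
Since $X\ge-I$, we have $Q\ge0$.
Stationarity and independence of future input increments pass to the limit through \eqref{eq:fixed}.
Because $Q\ge0$ and $\LL$ is nondecreasing, $Q\ge\underline Q$.
By \eqref{eq:reflected} and the compensation formula, almost surely
\begin{equation}\label{eq:positive}
Q(t-)>0\quad\text{at every jump time $t$ of }S.
\end{equation}

We now argue on one sample path, within an arbitrary horizon $H$.
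Let $k_*$ be the limit of $\max_{j\le Hm}M_j$.
For rational $\eta>0$, put $\Lambda(\delta,\eta)=\lim\Lambda^\eps_H(\delta,\eta/k_*)$.
This is monotone in $\delta$.
Lemma~\ref{lem:small} and Fatou's lemma, applied for each rational $\rho$, show that outside a null set
\begin{equation}\label{eq:Lambda}
\lim_{\delta\downarrow0}\Lambda(\delta,\eta)=0\quad\text{for every rational }\eta>0.
\end{equation}

A \emph{block} is a sequence of index intervals $[j_1,j_2]$, one for each system; its steps are $j_1<j\le j_2$.
Call it \emph{$\delta$-quiet} if $I_{j_1}/\sigma\to0$ and the upper limit of the oscillation of $w^\eps$ on $[j_1/m,j_2/m]$ is less than $\delta$.
Since $I_j\le(I_{j-1}+G_j-1)^+$, eventually $I_{j-1}\le\delta\sigma$ and $G_j\le\delta\sigma$ for all steps of such a block.
Also, $X\ge\eta\sigma$ implies $x_2\ge\eta\sigma/k_*$.
Thus, summing over the steps of finitely many nonoverlapping $\delta$-quiet blocks,
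\begin{equation}\label{eq:quiet}
\limsup\frac1\sigma\sum_j(L_j-L_{j-1})\1\{X_{j-1}\ge\eta\sigma\}\le\Lambda(\delta,\eta).
\end{equation}

\subsection{Recovery from a long gap}

Let $t<H$ be a jump time of $S$, with $z=\Delta S(t)$.
By $J_1$ convergence, there are indices $j$ with $j/m\to t$ and $G_j/\sigma\to z$.
Let $j'$ be the first index at least $j$ with $I_{j'}=0$.

\begin{lemma}[Recovery map]\label{lem:recovery}
If $X_{j-1}/\sigma\to x>0$, then $j'-j=o(m)$ and $X_{j'}/\sigma\to\psi_\nu(x,z)$.
\end{lemma}
\begin{proof}
Measure real time $u$ from $T_{j-1}$, and put $u'=T_{j'}-T_{j-1}$.
Let $\sigma v(u)$ equal $nu$ minus the number of arrivals in $(0,u]$.
By \eqref{eq:martingales}, $nT_i-i=-\sigma w^\eps(i/m)+o(\sigma)$ uniformly for $i\le Hm$.
Since $n$ and $\sigma$ are $o(m)$, a bounded interval of real time contains $o(m)$ steps.
The oscillation of $w^\eps$ over $o(m)$ steps following step $j$ tends to zero.
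Hence $v(u)-\min\{nu/\sigma,z\}\to0$ uniformly for bounded $u$.

Up to time $u'$, every arrival except possibly the first finds an idle server.
Uniformly for bounded $u\le u'$, we therefore have
\begin{equation}\label{eq:fluid}
\begin{split}
I(u)&=I(0)+\sigma v(u)-\int_0^u(I+x_2)\dd s+o(\sigma),\\
x_k(u)&=x_k(0)-\int_0^u(x_k-x_{k+1})\dd s+o(\sigma),\qquad 2\le k\le k_*,
\end{split}
\end{equation}
with $x_{k_*+1}=0$.
By \eqref{eq:family2}, $B_{j-1}/\sigma\to0$, which determines the limiting initial values.
We apply Gronwall's inequality to this finite linear system.

If $\nu=\infty$, then $k_*\le2$ and the duration of the gap tends to zero.
From the end of the gap until $u'$, uniformly on bounded intervals,
\[
x_2(u)/\sigma=x\e^{-u}+o(1),\qquad I(u)/\sigma=\e^{-u}(z-xu)+o(1).
\]
Since $I\ge0$ and $I(u')=0$, we obtain $u'\to z/x$.
Hence $X_{j'}/\sigma=x_2(u')/\sigma\to x\e^{-z/x}$.

If $\nu<\infty$, put $\bar x=x/\nu$ and $\bar z=z/\nu$.
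The duration of the gap tends to $\bar z$.
By \eqref{eq:poisson}, the solution of \eqref{eq:fluid} satisfies
\[
x_k(u)/n=\chi(\bar x-k+2,u)+o(1),\qquad
I(u)/n=\e^{\min\{u,\bar z\}-u}-\chi(\bar x+1,u)+o(1).
\]
The main term in the last expression is positive for $0<u<\tau(\bar x,\bar z)$ and negative for larger $u$.
Thus $u'\to\tau(\bar x,\bar z)$.
Summing over $k\ge2$ gives $X_{j'}/n\to\Psi(\bar x,\tau(\bar x,\bar z))$, as required.
In both cases $u'$ is bounded, so $j'-j=o(m)$.
\end{proof}

\subsection{Identification of the limit}

\begin{proposition}[The limit equation]\label{prop:limit}
Almost surely, $Q$ solves \eqref{eq:jrp}.
\end{proposition}
\begin{proof}
Below, $r,r',\delta,\eta$ are rational and $\delta<\eta$.
We may assume that $S$ has no jumps at rational times.

\textit{Jump times of $S$.}
Let $t,z,j,j'$ be as before Lemma~\ref{lem:recovery}.
By \eqref{eq:positive}, choose $\eta<Q(t-)/2$.
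For $r<t$ sufficiently close to $t$, the block $[\lfloor mr\rfloor,j-1]$ is $\delta$-quiet and $Q(r)>2\eta$.
By \eqref{eq:population}, eventually $X\ge\eta\sigma$ throughout this block.
Then \eqref{eq:quiet} gives
\[
\limsup|X_{j-1}/\sigma-Q(r)|\le\delta+\Lambda(\delta,\eta).
\]
Let $r\uparrow t$ and then $\delta\downarrow0$.
By \eqref{eq:Lambda}, $X_{j-1}/\sigma\to Q(t-)$.
Lemma~\ref{lem:recovery} gives $X_{j'}/\sigma\to\psi_\nu(Q(t-),z)>0$.
Repeat the argument on $[j',\lfloor mr'\rfloor]$, with $r'\downarrow t$ and $2\eta$ below this positive limit.
It yields $Q(t)=\psi_\nu(Q(t-),z)$.

\textit{Other times.}
Suppose that $S$ is continuous at $t>0$, and fix any $\eta$.
For $r<t<r'$ close to $t$, the block $[\lfloor mr\rfloor,\lfloor mr'\rfloor]$ is $\delta$-quiet.
Consider the last index of the block at which $X<\eta\sigma$, if there is one.
Since $X$ increases by at most one per step, \eqref{eq:quiet} gives
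\[
Q(r')\le\max\{Q(r),\eta\}+\delta+\Lambda(\delta,\eta).
\]
Letting $r,r'\to t$, then $\delta\downarrow0$, and then $\eta\downarrow0$, we obtain $Q(t)\le Q(t-)$.
Since $\LL$ is nondecreasing, $Q(t)=Q(t-)=\psi_\nu(Q(t-),0)$.

\textit{The continuous part of $\LL$.}
Suppose that $Q>2\eta$ on $[r,r']$.
Choose $r=t_0<\dots<t_l=r'$ such that $w$ oscillates by less than $\delta$ on each $[t_i,t_{i+1})$ and each $t_i$ is either rational or a jump time of $S$.
At each of these jump times, remove the steps $j,\dots,j'$.
By the first part, their scaled waste converges to $\Delta\LL(t_i)$.
The remaining steps form $l$ nonoverlapping $\delta$-quiet blocks.
At the start of each, $X/\sigma$ converges to $Q(t_i)>2\eta$, so eventually $X\ge\eta\sigma$ throughout.
By \eqref{eq:quiet},
\[
\LL(r')-\LL(r)\le\sum_{r<t\le r'}\Delta\LL(t)+\Lambda(\delta,\eta).
\]
Letting $\delta\downarrow0$ shows that $\LL^{\mathrm c}$ is constant on $[r,r']$.
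Since $Q$ has no upward jumps, every $t>0$ with $Q(t)>0$ lies in the interior of such an interval.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wellposed}, Theorem~\ref{thm:process}\textup{(b)}, and Theorem~\ref{thm:main}\textup{(b)} for $\nu>0$]
Every $\nu>0$ occurs with $\beta=0$: take $n=\lceil\nu\sigma\rceil$, or $n=\lceil\sigma/\sqrt\eps\rceil$ if $\nu=\infty$.
Proposition~\ref{prop:limit} therefore gives a stationary solution, and Lemma~\ref{lem:unique} gives uniqueness.
All subsequential limits thus have the same law.
By \eqref{eq:fixed} and \eqref{eq:balance}, Theorem~\ref{thm:process}(b) follows.
In particular, $W_0/\sigma\Longrightarrow\mu_\nu$.
Tightness of $G^{\mathrm e}$ transfers this limit and the first assertion of Lemma~\ref{lem:small} to the time-stationary state.
Finally, $\E I_*/\sigma=(n-\lambda)/\sigma\to0$.
\end{proof}

\section{Structure of the limiting laws}\label{sec:laws}

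By Proposition~\ref{prop:moments} with $\bar\beta=1$ and Fatou's lemma,
\begin{equation}\label{eq:uniform}
\sup_{\nu>0}\int\e^{cx}\mu_\nu(\dd x)<\infty.
\end{equation}
We use this bound to compute $\mu_\infty$ and to pass to the limit $\nu\downarrow0$.

\subsection{The Mellin transform}

\begin{proof}[Proof of Theorem~\ref{thm:laws}]
The law $\mu_0$ was identified after \eqref{eq:reflected}.
The stochastic order follows from \eqref{eq:order} and Lemma~\ref{lem:unique}.

Apply It\^o's formula to $Q(t)^s$ for a stationary solution and $s\ge2$.
The integral against $\LL^{\mathrm c}$ vanishes.
The integral against $S$ has mean zero, because $Q$ has all moments and the large jumps of $S$ are integrable.
The remaining jump terms are nonnegative by convexity and $\psi_\nu(x,z)\ge x-z$.
The compensation formula gives
\begin{equation}\label{eq:bar}
s\int x^{s-1}\mu_\nu(\dd x)=\iint\bigl\{\psi_\nu(x,z)^s-x^s+sx^{s-1}z\bigr\}\,\Pi(\dd z)\,\mu_\nu(\dd x).
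\end{equation}
Each $\mu_\nu$ is carried by $(0,\infty)$, since it dominates $\mu_0$.
By the strict inequalities in \eqref{eq:order}, one such law cannot satisfy \eqref{eq:bar} for two of the maps $\psi_0,\psi_\nu,\psi_\infty$.
The three laws are therefore distinct.

For $\nu=\infty$, the inner integral in \eqref{eq:bar} equals
\[
x^s\int_0^\infty(\e^{-sz/x}-1+sz/x)\,\Pi(\dd z)=s^\alpha x^{s-\alpha}.
\]
Write $\mathfrak m(u)=\int x^u\mu_\infty(\dd x)$ and $u=s-\alpha$.
Then
\[
\mathfrak m(u+a)=(u+\alpha)^a\,\mathfrak m(u),\qquad u\ge2-\alpha.
\]
The function $g(y)=a^{-y}\mathfrak m(ay-\alpha)^{1/a}$ is log-convex on $[2/a,\infty)$ and satisfies $g(y+1)=yg(y)$ there.
By the Bohr--Mollerup theorem, whose proof uses log-convexity only at large arguments, $g$ is a constant multiple of $\Gamma$.
Thus \eqref{eq:mellin} holds for $u\ge2-\alpha$ up to a constant factor.
Both sides are analytic, so this relation extends to all $u>0$.
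As $u\downarrow0$, $\mathfrak m(u)\to\mu_\infty((0,\infty))=1$, which determines the factor.
\end{proof}

\subsection{The exponential regime}

\begin{lemma}[Continuity at $\nu=0$]\label{lem:zero}
As $\nu\downarrow0$, $\mu_\nu\Longrightarrow\mu_0$.
\end{lemma}
\begin{proof}
Let $Q$ be the stationary solution with parameter $\nu$.
Let $Q^0(t)=\max\{Q(0)+w(t),\underline Q(t)\}$ be the ordinary reflected process with the same initial state.
For $\eta>0$,
\begin{equation}\label{eq:gap}
0\le Q(t)-Q^0(t)\le\eta+\sum_{s\le t}\Delta\LL(s)\1_{\{Q(s)>\eta\}}.
\end{equation}
For the upper bound, let $u$ be the supremum of the times $s\le t$ with $Q(s)\le\eta$, or zero if there are none.
Since $Q$ has no upward jumps, $Q(u)-Q^0(u)\le\eta$.
On $(u,t]$, the difference increases only through jumps of $\LL$.

Fix $H$.
Taking $\eta=1$ in \eqref{eq:gap} and using \eqref{eq:waste} gives
\[
\sup_{t\le H}Q(t)\le K_\nu:=1+\sup_{t\le H}Q^0(t)+\sum_{s\le H}\Delta S(s)^2.
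\]
The family $K_\nu$ is tight by \eqref{eq:uniform}.
For general $\eta$, \eqref{eq:waste} bounds the sum in \eqref{eq:gap} by
\[
\sum_{s\le H}\Delta S(s)\min\{\Delta S(s)/\eta,\ 4\nu K_\nu/\eta^2\}.
\]
By tightness of $K_\nu$ and dominated convergence, this tends to zero in probability.
Hence $Q(H)-Q^0(H)\to0$ in probability as $\nu\downarrow0$.
Since $w(H)\to-\infty$, \eqref{eq:uniform} gives $\Pp(Q^0(H)\ne\underline Q(H))\to0$ as $H\to\infty$, uniformly in $\nu$.
Now use \eqref{eq:reflected}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)} for $\nu=0$]
Since $n=o(\sigma)$, it suffices to consider the scaled population $(X_0+n)/\sigma$, which is tight.
Let $\mu$ be a subsequential limit.
By \eqref{eq:population}, $X_j+n\ge\max_{i\le j}\sum_{i<l\le j}(1-G_l)$.
Taking $j=\lfloor Hm\rfloor$, using \eqref{eq:fclt}, and letting $H\to\infty$ gives $\mu_0\le_{\mathrm{st}}\mu$.

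For $\nu'>0$, apply Lemma~\ref{lem:pooling} with $\kappa=\lceil\nu'\sigma/n\rceil$, and let $j\to\infty$ there.
The larger systems form a heavy-traffic sequence with parameters $(0,\nu')$.
Thus $\mu$ is stochastically dominated by $\mu_{\nu'}$ shifted by $\nu'$.
Letting $\nu'\downarrow0$ and using Lemma~\ref{lem:zero} gives $\mu=\mu_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:delay}]
By Little's law, the mean waiting time is $\E W_*/\lambda$.
After a change of time unit, the server of rate $n$ is our model with one server and the same $\eps$.
Its mean number waiting is asymptotic to $\sigma$ by Theorem~\ref{thm:main}.
This proves the first assertion, and \eqref{eq:mellin} with $u=1$ gives the constant.

Let $\beta_l\downarrow0$.
By Theorem~\ref{thm:main}(a), choose for each $l$ a system with $\eps<1/l$, $n/\sigma>l$, and $(n-\lambda)/\sigma<2\beta_l$, whose scaled stationary law is within $1/l$ of $\pi_{\beta_l}$ in $\dW$.
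These systems form a heavy-traffic sequence with $\beta=0$ and $\nu=\infty$.
Theorem~\ref{thm:main}(b) completes the proof.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The stable-driven reflected SDE describes JSQ with heavy-tailed arrivals at critical staffing, both over finite horizons and in steady state.
At heavier loads, idleness becomes invisible at a typical time but still changes the queue law, because it shortens each downward jump.
The jump map moves from $x\e^{-z/x}$ to $(x-z)^+$ as the number of waiting customers per server goes from zero to infinity.
Separate queues therefore perform like one pooled server only when the individual queues are long.

Some questions remain.
We have no closed form for $\mu_\nu$ when $0<\nu<\infty$.
The error bound concerns critical staffing only, and its two sides do not match for $\alpha>3/2$.
Exponential service is used throughout, and other service laws would change the recovery equations \eqref{eq:fluid}.

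\appendix

\section{Pathwise comparison}\label{app:pooling}

\begin{proof}[Proof of Lemma~\ref{lem:pooling}]
Divide the $n'$ servers into $n$ groups of size $\kappa$.
Define an auxiliary system with $n$ queues, in which queue $i$ receives every arrival and every attempt of group $i$.
By induction, its length never exceeds the population of that group.
The auxiliary population is thus at most $X'+n'$, and the longest auxiliary queue is at most $\kappa M'$.

Rank queues from longest to shortest, with ties broken by index.
The rank selected by an attempt in the auxiliary system is uniform and independent of the past.
Use the same ranks and the same $G_j$ to drive JSQ with $n$ servers.
For $k\ge0$, let $V_k=\sum_i\max\{\ell_i,k\}$, and mark auxiliary quantities with a tilde.
We claim that $V_k\le\widetilde V_k$ for all $k$ at all times.

A JSQ arrival replaces $V_k$ by $\max\{V_k,V_0+1\}$.
An arrival routed in any way produces a value at least $\max\{\widetilde V_k,\widetilde V_0+1\}$ in the auxiliary system.
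Thus arrivals preserve the order.
An attempt at rank $r$ lowers $V_k$ by $\1\{r\le x_{k+1}\}$, where $x_{k+1}=n-(V_{k+1}-V_k)$.
If $V_k=\widetilde V_k$, then $x_{k+1}\ge\widetilde x_{k+1}$, so attempts also preserve the order.

Finally, $V_0$ is the population, and $V_k\ge kn$ with equality exactly when $M\le k$.
Both assertions follow.
\end{proof}

\section{Proof of the stationary error bound}\label{app:rate}

We couple the stationary chain with the SDE for about one unit of time and then iterate.
Here constants may depend on $\beta$.

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
The hypotheses give $m=\lambda/\beta$ and $\sigma^\alpha=c_0|\Gamma(1-\alpha)|m$, so $\sigma$ is of order $n^{1/\alpha}$.
Put $d_n=n^{1/2}+n^{2-\alpha}$ and $r=\lceil\lambda\rceil$.
All maxima below are over $j\le r$.

\textit{Coupling the inputs.}
The law of $\zeta_j=\sigma\{S(j/m)-S((j-1)/m)\}$ does not depend on $n$.
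Its upper tail is $c_0x^{-\alpha}(1+O(x^{-\alpha}))$ (\cite{Zolotarev}, Section~2.5), and its negative part has all moments.
Couple $\xi_j$ with $\zeta_j$ through their quantile functions.
At level $1-u$, the quantiles differ by $O(u^{-1/(2\alpha)})$ as $u\downarrow0$, which is square integrable.
Thus the variables $G_j-1-\eps-\zeta_j$ are independent and centered, with bounded variance.
By Doob's inequality,
\begin{equation}\label{eq:coupling}
\E\max_j\Bigl|\sum_{l\le j}(G_l-1-\eps-\zeta_l)\Bigr|\le C\sqrt n.
\end{equation}

Let $y_j=(I_j,W_j)$ be the stationary chain.
Let $Y$ solve \eqref{eq:sde} with $Y_0=y_0/\sigma$, and put $\widetilde y_j=\sigma Y_{j/\lambda}$.
We have
\begin{equation}\label{eq:sup}
\E\max_j|y_j|\le C\sigma,\qquad \E\sup_{t\le2}|Y_t|\le C.
\end{equation}
The first bound follows from $I_j\le(I_{j-1}+G_j-1)^+$ and $W=X+I$, together with \eqref{eq:population}, \eqref{eq:balance}, and \eqref{eq:coupling}.
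The second follows from the Lipschitz property of $\Phi$.

Let $\Refl$ act on sequences by the same formula as on paths.
We show that each of $z=y$ and $z=\widetilde y$ satisfies
\begin{equation}\label{eq:scheme}
z=\Refl(g^z+e)+e',\qquad
g^z_j=y_0+\Bigl(\sum_{l\le j}(\zeta_l+\eps),\,0\Bigr)-\frac1\lambda\sum_{l\le j}\KK z_{l-1},
\end{equation}
with errors such that $\E\max_j(|e_j|+|e'_j|)\le Cd_n$.

\textit{The queueing system.}
Let $D_j$ count attempts in step $j$ at queues of length at least two, and let $R_j=R(T_j)$ as in \eqref{eq:prelimit}.
Then
\[
y_j-y_{j-1}=(G_j-1,0)-(L_j-L_{j-1}+D_j,\ D_j)+(1,1)(R_j-R_{j-1}),
\]
and $R$ increases only when $I_j=0$.
We may thus take $e'=0$.
The first term is handled by \eqref{eq:coupling}.
The second is a sum over attempts of bounded vectors, each with conditional mean $(I+x_2,x_2)/n$ at the current state.
We replace it by $\KK y_{j-1}/\lambda$ in four stages, and bound the expected maximal cumulative error at each stage.
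\begin{enumerate}
\item Replacing the vectors by their conditional means costs $C\sqrt n$, by Doob's inequality.
\item Freezing the state at the start of the step costs $Cr\E\min\{G^2/n,G\}\le Cn^{2-\alpha}$.
\item Replacing $x_2$ by $W$ costs $C\E(W_0-x_{2,0})\le Cn\E[M_0;M_0>2]$, which is bounded by \eqref{eq:max}.
\item Replacing $G_j/n$ by its mean $1/\lambda$ leaves the martingale $\sum_{l\le j}(G_l-\E G)\KK y_{l-1}/n$.
\end{enumerate}
For the last term, take $1<p<\alpha$, so that $\E G^p$ is bounded.
By Burkholder's inequality, the $p$th moment of this martingale at a bounded stopping time $\tau$ is at most $Cn^{-p}\E\sum_{l\le\tau}|y_{l-1}|^p$.
Lenglart's inequality \cite{Lenglart} with exponent $1/p$ and \eqref{eq:sup} bound its expected maximum by
\[
\frac Cn\,\E\Bigl(\sum_{l\le r}|y_{l-1}|^p\Bigr)^{1/p}\le Cn^{1/p-1}\sigma.
\]
Since $2/\alpha-1<2-\alpha$, this is at most $Cn^{2-\alpha}$ for $p$ close to $\alpha$.

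\textit{The SDE.}
We have $\sigma Y=\Refl(g)$, where $g(t)=y_0+\sigma(S(\beta t)+\beta t,0)-\sigma\int_0^t\KK Y_s\dd s$.
On each grid interval of length $1/\lambda$, the oscillation of $g$, and hence that of $\sigma Y$, has bounded mean by stable scaling and \eqref{eq:sup}.
Replacing the integral by its left Riemann sum therefore gives $\E\max_j|e_j|\le C$.

Restricting the supremum in $\Refl$ to grid points changes it by at most the largest drop of the first coordinate of $g$ below its value at the preceding grid point.
The drift contributes a term with bounded mean.
The drops of the stable part are independent, with a law that does not depend on $n$.
They have finite variance because $S$ has no negative jumps.
Their maximum has mean at most $C\sqrt n$, so $\E\max_j|e'_j|\le C\sqrt n$.

\textit{Iteration.}
The Lipschitz property of $\Refl$ and the discrete Gronwall inequality, applied to \eqref{eq:scheme}, give $\E|y_r-\widetilde y_r|\le Cd_n$.
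Let $\mu$ be the law of $y_0/\sigma$, and put $t_0=r/\lambda\ge1$.
Stationarity gives $\dW(\mu,\mu P_{t_0})\le Cd_n/\sigma$.
By (P1), $\dW(\mu,\mu P_{kt_0})\le Ckd_n/\sigma$ for every integer $k\ge1$.

To apply (P3), let $\mu'$ be the law obtained from $\mu$ by truncating the second coordinate at $C_1\log n$.
For a large constant $C_1$, Proposition~\ref{prop:moments} gives $\dW(\mu,\mu')\le C/n$.
Since $I_0\le n$, the integral $\mu'(V)$ is bounded by a power of $n$.
By (P1) and (P3),
\[
\dW(\mu P_{kt_0},\pi_\beta)\le C/n+C\mu'(V)\e^{-ck}.
\]
Taking $k$ to be a large multiple of $\log n$ gives $\dW(\mu,\pi_\beta)\le Cd_n\log n/\sigma$.

Passing to the time-stationary state changes $I$ by at most $\min\{G^{\mathrm e},n\}$, and $W$ by at most $\min\{G^{\mathrm e},n\}+(W_0-n)^+$.
Since $\Pp(\xi^{\mathrm e}>x)=O(x^{1-\alpha})$, these changes have mean $O(n^{2-\alpha})$, using \eqref{eq:max} for the last term.
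This proves the upper bound.

\textit{Lower bound.}
The one-Lipschitz function $(i,q)\mapsto(i-n/\sigma)^+$ vanishes at $(I_*,W_*)/\sigma$.
By (P2), its mean under $\pi_\beta$ is at least $c(n/\sigma)^{1-\alpha}$, which is of order $n^{2-\alpha-1/\alpha}$.
\end{proof}

\end{document}
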